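# Finger Spacing of a Buoyant Autocatalytic Front of Finite Thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the wavelength of the fastest-growing fingers on an iodate–arsenous acid front rising in a vertical slot. Both the thickness $d$ of the front and the three-dimensional Stokes flow in the gap $a$ are retained. We obtain an explicit formula and prove that, when the fingers it predicts are much wider than the gap, it is correct up to a bounded factor, and asymptotically exact for both weak and strong buoyancy. For a thick front, the $a^{-2}$ law of thin-front theory gives way to a spacing proportional to $a^{-2/3}$, and then to $4.66\,(a^2d)^{1/3}$. The spacing passes through a minimum close to $16\sqrt{\ell d}$, where $\ell$ is the buoyancy–diffusion length.

---

A chemical front that changes the density of a liquid can set that liquid in motion. One of the simplest examples is the iodate–arsenous acid front rising between two vertical plates. It leaves a light product beneath a heavy reactant, and breaks up into fingers. In this paper, we ask what sets their spacing when the front is not thin.

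Carey, Morris and Kolodner [1] measured the spacing as a function of the gap and fitted it to the theory of Huang *et al.* [2], in which the front is a surface. They pointed out that their front was about as thick as the gap, and that a predicted minimum in the spacing lay just outside their data. Finite thickness was later included in computations with Darcy's law [3] and in lattice simulations [4]. The most complete treatment is that of Demuth and Meiburg [5], who solved the three-dimensional Stokes stability problem numerically and found Darcy's law inadequate at moderate Rayleigh numbers. Analytical work has mostly used gap-averaged flow. It includes long-wave expansions [6], Markstein corrections [7], and cube-root laws for diffuse nonreacting layers [8]. Constantin, Kiselev and Ryzhik [9] proved instability in a two-dimensional model, but did not locate the fastest mode.

Our objective is to locate that mode analytically in the three-dimensional model. To our knowledge, the dependence on the gap, its minimum, and the proof of wavelength selection given here are new. The argument uses the harmonic approximation familiar from semiclassical analysis [10]. The uniform-gradient problem that appears in it goes back to Wooding [11].

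We use cubic kinetics and Stokes flow, as in Ref. [5]:
$$
\partial_tC+\mathbf u\cdot\nabla C=D\nabla^2C+\frac{2c_0^2}{D}C^2(1-C),\qquad
\nu\nabla^2\mathbf u+\delta gC\,\hat{\mathbf z}=\nabla\Phi,\qquad \nabla\cdot\mathbf u=0 .\tag{1}
$$
Here $C$ is the scaled autocatalyst concentration, $D$ its diffusivity, $\nu$ the kinematic viscosity, $g$ the acceleration of gravity and $\delta$ the fractional density jump. The plates are at $x=\pm a/2$, where $\mathbf u=0$ and $\partial_xC=0$. The slot is unbounded in $y$ and $z$. The flat front rises at speed $c_0$, with profile $1/(1+e^{z/d})$ and $d=D/c_0$. With the Darcy velocity $U=\delta ga^2/12\nu$, we define
$$
S=\frac{\delta ga^3}{\nu D},\qquad \epsilon=\frac ad,\qquad R=\frac U{c_0}=\frac{S}{12\epsilon},\qquad N=\frac{S\epsilon}{4}=3R\epsilon^2 .\tag{2}
$$
The last of these is the Rayleigh number formed from the gap and the steepest density gradient.

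The flow across the gap enters the result through one function of $N$. On $|x|<\frac12$, let $G=(-\partial_x^2)^{-1}$ with zero boundary values, and let $f=G1=(1-4x^2)/8$. Let $\mu$ be the largest eigenvalue of $A=G+N^{-1}\partial_x^2$ with no-flux conditions, and $\varphi>0$ its eigenfunction, normalized in $L^2$. Set
$$
b_0=12\langle f,\varphi\rangle^2,\quad b_1=\langle\varphi,G\varphi\rangle,\quad b_2=\|G\varphi\|^2,\qquad
\Psi(N)=\frac{1+Nb_2}{12\sqrt{b_0b_1}} .\tag{3}
$$
These quantities are elementary. Substitution shows that
$$
\varphi\propto r^2\frac{\cos rx}{\cos(r/2)}+r_1^2\frac{\cosh r_1x}{\cosh(r_1/2)},\qquad rr_1=\sqrt N,\quad r^3\tan\frac r2=r_1^3\tanh\frac{r_1}2,\quad 0<r<\pi .
$$
We show below that, for every $N$,
$$
0.9\le\frac{\Psi(N)}{1+N/120}\le1.04 .\tag{4}
$$
Our prediction for the spacing is $\lambda_*=2\pi d/\kappa$, where $\kappa$ is the positive root of
$$
4\kappa+\tfrac{52}{3}\kappa^2+16\,\Psi(N)\,\kappa^3=R .\tag{5}
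$$
It follows from Eqs. (4) and (5) that $a/\lambda_*\to0$ exactly when $\min(S,\epsilon)\to0$. Let $\lambda_{\max}$ be the wavelength of any fastest-growing linear mode of Eq. (1). All horizontal wavenumbers and all structures across the gap are allowed to compete.

**Theorem.** *Let $\min(S,\epsilon)\to0$, with no restriction on the other parameter. Then the flat front is unstable, and the following hold.*

*(i) If $R\to0$, then $\lambda_{\max}\sim\lambda_*\sim8\pi D/U$.*

*(ii) If $R\to R_0\in(0,\infty)$, every limit point of $2\pi d/\lambda_{\max}$ is positive, finite, and maximizes the Darcy growth rate at $R_0$. For small $R_0$ this maximizer $k$ is unique, and $4k+\frac{52}3k^2+O(k^3)=R_0$.*

*(iii) If $R\to\infty$, then, uniformly in $0<N<\infty$,*
$$
\lambda_{\max}\sim\lambda_*\sim2\pi d\left(\frac{16\,\Psi(N)}{R}\right)^{1/3}.\tag{6}
$$
*The fastest mode does not oscillate, and its growth rate is asymptotic to $3\mu U/d$.*

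*Consequently, there is an absolute constant $\eta>0$ such that $\lambda_{\max}/\lambda_*$ lies between two positive absolute constants whenever $\min(S,\epsilon)\le\eta$.*

Part (i) is the small-$S$ law of Ref. [2], now with a condition for its validity at any front thickness. The last assertion follows from (i)–(iii), since every sequence of parameters has a subsequence of one of these types. Below, $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants independent of the parameters.

We begin the proof by linearizing in the frame of the front. We measure $x$ in units of $a$, $y$ and $z$ in units of $d$, and time in units of $d/c_0$. Put
$$
s=\operatorname{sech}(z/2),\qquad T=\tanh(z/2),\qquad \gamma=s^2/4 .
$$
Then $-\gamma$ is the gradient of the flat profile, and $\int\gamma\,dz=1$. A concentration perturbation $\gamma h(x,z)e^{iky+\sigma t}$, with $k\ge0$, obeys
$$
Eh=\mathcal Lh+\epsilon^{-2}\partial_x^2h+12R\,M[\gamma h],\qquad
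\mathcal L=\partial_z^2+(1-2T)\partial_z,\qquad E=\sigma+k^2 .\tag{7}
$$
Here $M$ gives the vertical Stokes velocity produced by a vertical force. We work in $L^2(\gamma\,dx\,dz)$. This loses nothing, because the far-field exponents of Eq. (7) force $h$ to be bounded in any growing mode with square-integrable concentration.

Three properties of $\mathcal L$ are needed. First, it obeys the maximum principle, so $(E-\mathcal L)^{-1}$ has supremum norm at most $1/\mathrm{Re}\,E$ when $\mathrm{Re}\,E>0$. Second, the unitary substitution $\chi=sh/2$ turns it into $\partial_z^2+V+J$, where
$$
V=\tfrac12+\tfrac12T-\tfrac54T^2<1,\qquad J=(1-T)\partial_z-\tfrac12T' ,\tag{8}
$$
and $J$ is antisymmetric. The limits at $z=\pm\infty$ place the essential spectrum in $\mathrm{Re}\,E\le-\frac14$. Third, $\mathcal L=m^{-1}\partial_z m\,\partial_z$ with $m=3e^z\gamma^2\le3\gamma$, so its eigenvalues are real and nonpositive. Zero is an isolated simple eigenvalue, with eigenfunction $1$ and spectral projection $h\mapsto\int mh\,dz$.

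The flow term in Eq. (7) is compact. Growing modes are therefore isolated eigenvalues that vary continuously with $k>0$ [12]. The estimates below confine nearly fastest modes to a compact range of $k>0$, so the maximum growth rate is attained.

To find $M$, let $p$ be the Fourier variable of $z$, and put $K^2=k^2+p^2$ and $q=\epsilon k$. Resolving the force perpendicular and parallel to the wavevector $(k,p)$ gives
$$
M=\frac{k^2}{K^2}G_K+\frac{p^2}{K^2}P_K .\tag{9}
$$
Here $G_K=(\epsilon^2K^2-\partial_x^2)^{-1}$ with zero boundary values. The second operator is defined by the minimum dissipation principle,
$$
\langle\theta,P_K\theta\rangle=\max_\psi\big\{2\,\mathrm{Re}\langle\theta,\psi'\rangle-\|\psi''\|^2-2\epsilon^2K^2\|\psi'\|^2-\epsilon^4K^4\|\psi\|^2\big\},
$$
over stream functions with $\psi=\psi'=0$ on the plates. Thus
$$
P_K1=0,\qquad 0\le P_K\le G_K\le(\pi^2+\epsilon^2K^2)^{-1}.
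$$
At $K=0$ the only constraint on the velocity $\psi'$ is zero net flux, so
$$
P_0=G-\Pi,\qquad \Pi=12\,|f\rangle\langle f| .
$$
The variational formula also gives $0\le P_0-P_K\lesssim\epsilon^2K^2$. For $\epsilon K\le1$ one inserts the maximizer for $K=0$, and otherwise the upper bound is trivial. Since $G-G_K=\epsilon^2K^2GG_K$, we obtain
$$
q^2GG_K+\frac{p^2}{K^2}\Pi\;\le\;G-M\;\le\;q^2G^2+\frac{p^2}{k^2}\Pi+O(\epsilon^2p^2).\tag{10}
$$

Next we examine the problem across the gap and prove Eq. (4). The trial functions $1$ and $\cos\pi x$ give $\mu\ge1/12$ and $\mu\ge\pi^{-2}-\pi^2/N$. Since $A\le G$, all other eigenvalues of $A$ are at most $1/4\pi^2$. There is therefore a spectral gap independent of $N$. The function $\varphi$ is even, and $b_1=\mu+\|\varphi'\|^2/N$, so
$$
1/12\le b_1\le\pi^{-2},\qquad \|\varphi'\|\le\pi .
$$
Let $n$ be the norm of $\varphi$ minus its mean. Poincaré's inequality for even functions gives $4\pi^2n^2\le\|\varphi'\|^2$, so $n^2\le\frac14$. On even functions $P_0\le1/4j^2<1/80$, where $j=4.493\ldots$ solves $\tan j=j$. Hence $0\le b_1-b_0=\langle\varphi,P_0\varphi\rangle\le n^2/80$, and
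$$
1\le\sqrt{b_1/b_0}\le1.02 .
$$
Let $w$ be the squared component of $\varphi$ along $\sqrt2\cos\pi x$. Then $b_1\le(1+8w)/9\pi^2$, which forces $w\ge0.8$. Also $w/\pi^4\le b_2\le b_1/\pi^2$. Therefore
$$
0.985\le10\,b_2/b_1\le1.014 .
$$
Finally, $\|f-\frac1{12}\|^2=1/720$, and the form of $G$ is at most $1/4\pi^2$ on even functions of zero mean. These facts give $b_1-\frac1{12}\le2n/\sqrt{720}$. Combining this with $4\pi^2n^2\le N(b_1-\frac1{12})$, we find $12b_1\le1+N/60\pi^2$. With $\tau=N/120$, it follows that
$$
1\ge\frac1{12b_1}\ge\max\Big(0.82,\frac1{1+0.203\tau}\Big)\ge0.9-0.085\tau .
$$
Substituting these bounds into
$$
\Psi=\sqrt{b_1/b_0}\,\Big(\frac1{12b_1}+\frac{10b_2}{b_1}\,\tau\Big)
$$
proves Eq. (4). They also show that $b_0,b_1,b_2\asymp1$, and that $\Psi\to1$ as $N\to0$. As $N\to\infty$, $\varphi\to\sqrt2\cos\pi x$ and $\Psi/N\to1/(12\sqrt{96})$.

We now treat parts (i) and (ii). In both, $S\to0$. Write $h=\bar h+\tilde h$, where $\bar h$ is the gap average, and let $|h|_\infty=\sup_z\|h(\cdot,z)\|_{L^2}$. The Fourier transform of $\gamma h$ is bounded by the weighted norm $\|h\|$, and $\|h\|\le|h|_\infty$. Integrating $\|M\|\le(\pi^2+\epsilon^2p^2)^{-1}$ over $p$ gives $|M[\gamma h]|_\infty\le\|h\|/2\pi\epsilon$. Diffusion across the gap damps $\tilde h$ at a rate of at least $\pi^2/\epsilon^2$. For $\mathrm{Re}\,E\ge0$, the maximum principle then yields
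$$
|\tilde h|_\infty\le S\|h\|/2\pi^3 .
$$
For small $S$ we can thus eliminate $\tilde h$ in favor of $\bar h$ by a Neumann series.

Since $P_K1=0$, the gap average of $12M\theta$ is $12(k^2/K^2)\langle G_K1,\theta\rangle$. We have
$$
0\le1-12\langle G_K1,1\rangle\le\min(1,\epsilon^2K^2/10),
$$
and $k^2/K^2$ is the transform of $\frac k2e^{-k|z|}$. Integrating the errors over $p$ as before gives the exact equation
$$
E\bar h=\mathcal L\bar h+\frac{Rk}2\big(I_k+B(E)\big)\bar h,\qquad
I_k\bar h=\int e^{-k|z-z'|}\gamma(z')\bar h(z')\,dz' ,\tag{11}
$$
with
$$
|B(E)\bar h|_\infty\lesssim(\epsilon k+S)\|\bar h\| .
$$
The operator $B(E)$ is continuous in $E$, and real for real $E$. For a growing mode, the maximum principle gives
$$
k^2<\mathrm{Re}\,E\le\tfrac12Rk\,[1+O(\epsilon k+S)] .
$$
Because $R\epsilon=S/12$ is small, this implies $k\le R$ and $\epsilon k\le S/12$. Hence $B=O(S)$, and every growing mode satisfies
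$$
\mathrm{Re}\,\sigma\le\tfrac12Rk\,[1+O(S)]-k^2 .\tag{12}
$$

For part (i), take $k=R/4$ and fix $E'\in[0,1]$. The operator $\mathcal L+\frac12Rk(I_k+B(E'))$ is a small perturbation of $\mathcal L$. It has a real simple eigenvalue $\frac12Rk[1+O(R+S)]$, continuous in $E'$. By the intermediate value theorem, this eigenvalue equals $E'$ for some $E'$. We have then found a mode with
$$
\sigma=\tfrac1{16}R^2[1+O(R+S)] .
$$
By Eq. (12), any mode growing at least this fast has $k=\frac14R\,[1+O(\sqrt{R+S})]$. Since $\Psi R^2\lesssim R^2+S^2R\to0$, Eq. (5) also gives $\kappa\sim R/4$. This proves (i).

For part (ii), setting $B=0$ in Eq. (11) gives the Darcy problem. Write its largest growth rate as $\sigma_D=E_D-k^2$. The operator $\mathcal L+\frac12RkI_k$ generates an irreducible positive semigroup, and its spectral bound $E_D\ge0$ lies to the right of the essential spectrum. By the Perron–Frobenius theorem [13], $E_D$ is then an algebraically simple real eigenvalue.

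The operator $I_k$ is analytic for $|k|<\frac12$, and $I_01=1$. Analytic perturbation theory therefore gives
$$
E_D=\tfrac12Rk\,[1-\tfrac{13}6k+O(k^2)]\tag{13}
$$
for bounded $R$. The coefficient is $\iint m(z)\gamma(z')|z-z'|\,dz\,dz'$. With $v=(1+T)/2$, the distribution functions of $m$ and $\gamma$ are $v^3$ and $v$, so this equals
$$
\int_0^1\frac{v^3(1-v)+v(1-v^3)}{v(1-v)}\,dv=\frac{13}6 .
$$
Thus $\max\sigma_D>0$. Also $\sigma_D\le\frac12Rk-k^2$, so its maximizers lie in a compact subset of $(0,R/2)$. For small $R$, Eq. (13) makes $\sigma_D$ strictly concave on this interval, and setting its derivative to zero gives the expansion in (ii).

It remains to restore $B=O(S)$. The Darcy operator is sectorial, so its resolvent is uniformly bounded at any fixed distance to the right of $E_D$. Hence growing modes obey $\mathrm{Re}\,\sigma\le\sigma_D(k)+o(1)$, uniformly in $0\le k\le R$. Conversely, at a maximizer of $\sigma_D$ the simple eigenvalue persists under the perturbation. The fixed-point argument above then gives a mode with $\sigma=\max\sigma_D+o(1)$. This proves (ii).

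In part (iii), $R\to\infty$ and $\epsilon\to0$, while $N$ is arbitrary. Here the Darcy problem no longer suffices. In the variable $\chi$, Eq. (7) becomes $\sigma\chi=(H+J)\chi$, where
$$
H=3R\mu-k^2-3R\,\mathcal E+\partial_z^2+V
$$
is self-adjoint and $\mathcal E=\mu-N^{-1}\partial_x^2-sMs$. Since $s^2+T^2=1$, this last operator is a sum of three nonnegative terms,
$$
\mathcal E=(\mu-A)+T^2G+s(G-M)s .\tag{14}
$$
Put
$$
\alpha=1+Nb_2,\qquad \beta=\tfrac12\sqrt{b_0b_1},\qquad k_*^3=\frac{R}{16\Psi}=\frac{3\beta R}{2\alpha}.
$$
By Eq. (4), $k_*^{-3}\asymp R^{-1}+\epsilon^2\to0$. Also $\epsilon^2k_*^3\lesssim1$, and $R/k_*\asymp\alpha k_*^2$. In particular $\kappa\sim k_*$.

We first need a bound valid for every $k$. Direct differentiation gives
$$
(k^2-\partial_z^2)s^{2k}=k(k+\tfrac12)s^{2k+2}.
$$
The operator $s(k^2/K^2)s$ has a positive kernel and the positive eigenfunction $s^{2k+1}$, so its norm is $2k/(2k+1)$. From $M\le P_0+(k^2/K^2)\Pi$ we obtain
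$$
sMs\le G-\frac{\Pi}{2k+1},
$$
which also holds at $k=0$. From $M\le G_K\le G(1+q^2G)^{-1}$ we obtain
$$
sMs\le G-\frac{q^2G^2}{1+q^2}.
$$
The gap of $A$, together with $b_0,b_2\asymp1$, gives $\mu-A+\Pi\gtrsim1$ and $\mu-A+G^2\gtrsim1$. Thus $\mathcal E\gtrsim(1+k)^{-1}+q^2/(1+q^2)$. Since $J$ contributes nothing to $\mathrm{Re}\,\sigma$, every mode satisfies
$$
3R\mu+1-\mathrm{Re}\,\sigma\;\gtrsim\;k^2+\frac{R}{1+k}+\frac{Rq^2}{1+q^2}.\tag{15}
$$

For $k\asymp k_*$ we need more precision. In this range $k\to\infty$ and $kq^2$ is bounded. We claim that the two lowest min–max values of $\mathcal E$ are
$$
\mathcal E_j=b_2q^2+\frac{(2j+1)\beta}{k}+o(1/k),\qquad j=0,1 .\tag{16}
$$
For the upper bound, take $\chi=\varphi(x)Z(z)$, with $Z$ in the span of the first $j+1$ eigenfunctions of the oscillator $-b_0k^{-2}\partial_z^2+b_1z^2/4$. Its levels are $(2j+1)\beta/k$. These trial functions have $\|Z'\|^2\asymp k\|Z\|^2$, and $\epsilon^2k=q^2/k=o(1/k)$. The upper bound now follows from Eqs. (10) and (14), using $T^2\le z^2/4$ and $\|(sZ)'\|\le\|Z'\|+\frac12\|Z\|$.

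For the lower bound, consider any sequence of unit vectors with $\langle\chi,\mathcal E\chi\rangle=O(1/k)$. Write $\chi=\varphi Z+\chi_\perp$, with $\chi_\perp$ orthogonal to $\varphi$ at each height. The first term of Eq. (14) forces $\chi_\perp\to0$. Rescale $z=\zeta/\sqrt k$ and $p=\sqrt k\,\xi$, preserving norms. The functions $kT^2$ and $kp^2/K^2$ increase with $|\zeta|$ and $|\xi|$, and converge to $\zeta^2/4$ and $\xi^2$.

The second term of Eq. (14) therefore shows that the mass of $|Z|^2$ in $|\zeta|>L$ is $O(L^{-2})+o(1)$. In particular $s\chi-\varphi Z\to0$, and so $\langle f,s\chi\rangle-\langle f,\varphi\rangle Z\to0$. The third term and Eq. (10) now give the same tail estimate for the Fourier transform of $Z$. A bounded sequence with both properties is precompact in $L^2$. The functions $\varphi$ are precompact too, since $\|\varphi'\|\le\pi$.

Pass to a subsequence on which $Z$, $\varphi$ and $kq^2$ converge. For bounded $\xi$ we have $\epsilon K\to0$, so $G_K\to G$. Fatou's lemma gives, in terms of the limiting quantities,
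$$
\liminf k\langle\chi,\mathcal E\chi\rangle\ge b_2\lim kq^2+b_0\|\partial_\zeta Z\|^2+\tfrac14b_1\|\zeta Z\|^2 .
$$
Strong convergence preserves orthonormality. The min–max principle therefore gives the lower bound in Eq. (16) for both $j=0$ and $j=1$.

The operator $\partial_z^2+V$ is at most $1$, and its expectation on our trial functions is $O(k)=o(R/k)$. Since $3Rq^2=Nk^2$, the two highest min–max values of $H$ are
$$
\Lambda_j=3R\mu-\alpha k^2-3(2j+1)\beta R/k+o(R/k).\tag{17}
$$
Thus $\Lambda_0$ is a simple eigenvalue, separated from the rest of the spectrum by $\Delta=\Lambda_0-\Lambda_1\asymp R/k\to\infty$. Let $\chi_0$ be its real normalized eigenfunction. Because $\mathcal E\ge0$,
$$
\|\partial_z\chi_0\|^2\le3R\mu+1-\Lambda_0\lesssim\Delta ,
$$
and Eq. (8) gives $\|J\chi_0\|^2\lesssim\Delta$.

We can now restore $J$. Let $H_\perp$ be the compression of $H+J$ to the orthogonal complement of $\chi_0$. Its numerical range lies in $\mathrm{Re}\,\sigma\le\Lambda_1$. Eliminating this complement shows that a number $\sigma$ with $\mathrm{Re}\,\sigma\ge\Lambda_0-\Delta/2$ is an eigenvalue exactly when
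$$
\sigma=\Lambda_0-\langle J\chi_0,(\sigma-H_\perp)^{-1}J\chi_0\rangle .
$$
On this half-plane, the last term is at most $2\|J\chi_0\|^2/\Delta=O(1)$ in modulus. Its derivative is at most $4\|J\chi_0\|^2/\Delta^2=o(1)$. The right-hand side is therefore a contraction of the half-plane into itself. Its unique fixed point is real, by conjugation symmetry, and equals $\Lambda_0+O(1)$. For $k\asymp k_*$, the leading growth rate is thus
$$
\sigma=3R\mu-\alpha k_*^2\left[\frac{k^2}{k_*^2}+\frac{2k_*}{k}+o(1)\right].\tag{18}
$$

Taking $k=k_*$ shows that a fastest mode has $3R\mu-\mathrm{Re}\,\sigma\lesssim R/k_*$. Equation (15) then gives first $k\gtrsim k_*$, next $q\to0$, and finally $(1+N)k^2\lesssim R/k_*$. Hence $k\asymp k_*$, and Eq. (18) applies. Its bracket has a unique minimum at $k=k_*$, so $k/k_*\to1$. This completes the proof of the theorem.

The dependence of the spacing on the gap can now be read off. Let $\ell=(\nu D/\delta g)^{1/3}$. Like $d$, this length is a property of the solution alone. For $d\gg\ell$, widening the slot produces three successive laws:
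$$
\lambda_{\max}\sim
\begin{cases}
96\pi\,\ell^3/a^2, & R\ll1,\\[2pt]
2\pi\,(192\,\ell^3d^2/a^2)^{1/3}, & R\gg1,\ N\ll1,\\[2pt]
2\pi\,6^{-1/6}(a^2d)^{1/3}, & N\gg1,\ a\ll d .
\end{cases}\tag{19}
$$
The second is the analogue of the cube-root laws of Ref. [8]. The third lies outside both the thin-front and the Darcy theories. In it the spacing grows with the gap, and is independent of gravity, viscosity and density jump.

The spacing must therefore have a minimum, and we can locate it. Since $N=a^4/4\ell^3d$, Eq. (6) reads
$$
\lambda_{\max}\sim2\pi\big(96\,\Psi/\sqrt N\big)^{1/3}\sqrt{\ell d}.
$$
For all $a\le\eta d$, the theorem gives $\lambda_{\max}\gtrsim(N^{-1/6}+N^{1/6})\sqrt{\ell d}$. As $d/\ell\to\infty$, the nearly minimizing gaps in this range thus have $N\asymp1$, where part (iii) applies. The approximation $\Psi\approx1+N/120$ puts the minimum at $N=120$, that is, at $a\approx4.7\,\ell^{3/4}d^{1/4}$. The rigorous bounds (4) give, for sufficiently large $d/\ell$,
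$$
15.7\le\frac{\lambda_{\min}}{\sqrt{\ell d}}\le16.6,\qquad 3.5\le\frac{a_{\min}}{\ell^{3/4}d^{1/4}}\le6.2 .\tag{20}
$$
Unlike the thin-front minimum discussed in Ref. [1], this one depends on the front speed. Slowing the reaction moves it to wider gaps and wider fingers.

The parameters fitted in Ref. [1] give $\ell\approx0.17$ mm and $d\approx0.58$ mm. Gaps from 0.4 to 1 mm then have $R$ between about 1.6 and 10, so the condition $R\ll1$ was not met. Already at $R=1.6$, Eq. (5) gives twice the spacing $8\pi D/U$. A thin-front fit would compensate by lowering $\delta$, which is the direction of the discrepancy reported there. This comparison is only suggestive, since neither $S$ nor $\epsilon$ was small in those cells.

We have not obtained error bars at finite $S$ and $\epsilon$. At intermediate $R$, Eq. (5) is an interpolation between the limits proved above, and is established only up to a bounded factor. The theory is linear and neglects fluid inertia, which is reasonable for $N\ll\nu/D$. It does not cover slots with both $S\gtrsim1$ and $a\gtrsim d$, for which Refs. [2] and [5] remain the guide.

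In conclusion, we have determined the fastest-growing wavelength of a finite-thickness reaction front from the three-dimensional Stokes equations, in the regime of fingers much wider than the gap. The thin-front law holds when the buoyant velocity is small compared with the front speed. At large buoyant velocity it is replaced by Eq. (6), which yields two further power laws and a minimum spacing proportional to $\sqrt{\ell d}$. Slow, dilute solutions in wide cells should allow these predictions to be tested.

---

[1] M. R. Carey, S. W. Morris and P. Kolodner, Phys. Rev. E **53**, 6012 (1996); arXiv:patt-sol/9603003.

[2] J. Huang, D. A. Vasquez, B. F. Edwards and P. Kolodner, Phys. Rev. E **48**, 4378 (1993); J. Huang and B. F. Edwards, Phys. Rev. E **54**, 2620 (1996).

[3] D. A. Vasquez, J. W. Wilder and B. F. Edwards, J. Chem. Phys. **104**, 9926 (1996); A. De Wit, Phys. Rev. Lett. **87**, 054502 (2001).

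[4] J. Martin, N. Rakotomalala, D. Salin and M. Böckmann, Phys. Rev. E **65**, 051605 (2002).

[5] R. Demuth and E. Meiburg, Phys. Fluids **15**, 597 (2003). For nonreacting fluids, see F. Graf, E. Meiburg and C. Härtel, J. Fluid Mech. **451**, 261 (2002).

[6] J. D'Hernoncourt, J. H. Merkin and A. De Wit, J. Chem. Phys. **130**, 114502 (2009).

[7] J. Daou and P. Rajamanickam, Phys. Rev. Fluids **10**, 013201 (2025); P. Rajamanickam and J. Daou, arXiv:2603.00316.

[8] P. M. J. Trevelyan, A. De Wit and J. Kent, J. Eng. Math. **132**, 7 (2022).

[9] P. Constantin, A. Kiselev and L. Ryzhik, Comm. Pure Appl. Math. **56**, 1781 (2003).

[10] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[11] R. A. Wooding, J. Fluid Mech. **7**, 501 (1960).

[12] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).

[13] W. Arendt *et al.*, *One-parameter Semigroups of Positive Operators*, Lecture Notes in Mathematics 1184 (Springer, 1986), Chap. C-III. We use the statement that, for an irreducible positive semigroup, a spectral bound which is a pole of the resolvent is an algebraically simple eigenvalue.
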